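# Long lived coherence of a central spin in an inhomogeneous spin bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long time averaged coherence of a central spin that exchanges excitations with $N$ bath spins is studied for arbitrary couplings $g_i$ and arbitrary detuning. Such coherence was previously found for uniform couplings under a finely tuned resonance condition, where its size is $O(1/N)$. It is shown that no resonance is needed in the frame rotating at the bath frequency. Bath sectors of nonzero magnetization contribute exactly nothing, while the sector of zero magnetization retains a fraction of the initial coherence that is of order one. An exact formula and an explicit lower bound are derived for this fraction. For couplings sampled from a fixed distribution, it survives the thermodynamic limit if and only if both $g^2$ and $g^{-2}$ have finite mean. For a Gibbs bath with even $N$ and a bounded spread of couplings, the surviving coherence is of order $N^{-1/2}$. With uniform couplings, no resonance improves this order.

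## I. Introduction

A qubit is useful only for as long as it keeps its coherence, and a Markovian thermal environment eventually removes all of it. An environment made of spins can behave differently, because its conservation laws may retain part of the initial state forever. It is therefore important to know which spin baths do this, and whether the effect persists when the bath is large and its couplings are not under precise control.

A standard setting for this question is the spin star, or XX central spin model, in which a qubit exchanges excitations with $N$ independent spins. Mukhopadhyay, Bhattacharya, Misra and Pati [1] studied it at finite temperature for uniform couplings, keeping one ladder of $N+1$ collective bath levels. They found that the long time averaged state is coherent when the parameters satisfy a resonance condition. That condition is quadratic in the level index, so at most two levels obey it. At fixed temperature the surviving coherence is therefore $O(1/N)$, and a generic small change of the coupling destroys it.

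Here we allow arbitrary couplings $g_i$ and keep all $2^N$ bath states. Let $\overline\Delta$ be the fraction of the initial coherence that survives time averaging in the frame rotating at the bath frequency. We prove that

$$
\overline\Delta=p_0\,\overline\Delta_0,\qquad 
\overline\Delta_0\ \ge\ \frac{\epsilon^2}{\kappa\,(\delta^2+4\epsilon^2)} .\tag{1}
$$

Here $p_0$ is the probability that the bath has zero magnetization, $\overline\Delta_0$ is the surviving fraction in that sector, $\delta$ is the detuning, and

$$
\epsilon^2=\sum_i g_i^2,\qquad \kappa=\frac1{N^2}\sum_i g_i^2\sum_j g_j^{-2}\ \ge 1 .\tag{2}
$$

For instance, at $\delta=0$ a bath of zero magnetization preserves at least $1/(4\kappa)$ of the coherence, however large it is. We also prove a converse. For couplings sampled from a fixed distribution, $\overline\Delta_0$ tends to zero whenever $\kappa$ diverges.

For uniform couplings the exact dynamics is well known [2–4]. If $N\to\infty$ is taken before $t\to\infty$, half of the coherence remains at zero field and infinite temperature [2]. We take the infinite time average first. For nonuniform couplings a formal solution was given in Ref. [5], and Villazon, Chandran and Claeys [6] proved integrability and constructed the conserved charges. The closest rigorous results on persistent correlations concern the isotropic Heisenberg central spin model. There Uhrig *et al.* [7] and Seifert *et al.* [8] obtained lower bounds from Mazur's inequality [9]. In that model the transverse components are protected by rotation invariance, which a field breaks [10]. Semiclassical arguments suggest that many weakly coupled spins destroy the persistent part [11]. The XX model has no such rotation invariance, and our results hold at every detuning and give a condition that is both necessary and sufficient.

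Section II gives the model and its exact dynamical map. Section III derives Eq. (1) and applies it to thermal baths. Section IV treats the thermodynamic limit and proves the converse. Section V concludes.

## II. Inhomogeneous central spin model and its reduced dynamics

In this section we define the model and express its reduced dynamics through a single probability distribution. We set $\hbar=k_B=1$.

### A. The model

The Hamiltonian is

$$
H=\frac{\omega_0}{2}\sigma_0^z+\frac{\omega}{N}S^z+\sigma_0^+G^-+\sigma_0^-G^+,
\qquad G^\pm=\sum_{i=1}^N g_i\sigma_i^\pm ,\tag{3}
$$

with $S^z=\sum_{i=1}^NS_i^z$ and $S_i^z=\sigma_i^z/2$. The couplings are nonzero. Their phases can be absorbed in the $\sigma_i^\pm$, so we take $g_i>0$. The choice $g_i=\epsilon/\sqrt N$ gives the Hamiltonian of Ref. [1]. The detuning is $\delta=\omega_0-\omega/N$.

Let $\mathcal H_m$ be the bath sector with $S^z=m$, with projector $\Pi_m$ and dimension $d_m$. The initial state is $\rho(0)\otimes\rho_B$, where

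$$
\rho_B=\sum_m p_m\,\Pi_m/d_m .\tag{4}
$$

This family contains the Gibbs state of the bath at every temperature $T$ and all its microcanonical states. The sector $\mathcal H_0$ exists for even $N$. The Gibbs state has $|\langle S^z\rangle|\le|\omega|/(4T)$, so for $T>|\omega|/2$ this sector is the shell closest to the thermal mean.

### B. Dynamical map for arbitrary couplings

The total magnetization $M=\sigma_0^z/2+S^z$ is conserved. As observed in Ref. [6], the operator $H'=H-\omega M/N$ has a block diagonal square,

$$
H'^2=\frac{\delta^2}{4}+|1\rangle\langle1|\otimes\tilde K+|0\rangle\langle0|\otimes K,
\qquad \tilde K=G^-G^+,\quad K=G^+G^- ,
$$

where $|1\rangle$ is the excited state. Summing even and odd powers of $H'$ separately gives $\langle1|e^{-iH't}|1\rangle=f_t(\tilde K)$ and $\langle0|e^{-iH't}|0\rangle=f_t(K)^\dagger$, with

$$
f_t(x)=\cos\frac{\eta_xt}{2}-i\frac{\delta}{\eta_x}\sin\frac{\eta_xt}{2},
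\qquad \eta_x=\sqrt{\delta^2+4x}.\tag{5}
$$

Let $\tilde P_x$ and $P_y$ be the spectral projectors of $\tilde K$ and $K$. Both commute with $\rho_B$, so $\mu(x,y)=\mathrm{Tr}(\rho_B\tilde P_xP_y)$ is a probability distribution. Terms that change $S^z$ drop out of the trace over the bath, and we obtain

$$
\rho_{11}(t)=[1-\alpha(t)]\rho_{11}(0)+\beta(t)\rho_{00}(0),\qquad
\rho_{10}(t)=\Delta(t)\rho_{10}(0),
$$

where

$$
\begin{aligned}
\alpha(t)&=\sum_{x,y}\mu(x,y)\frac{4x}{\eta_x^2}\sin^2\frac{\eta_xt}{2},\qquad
\beta(t)=\sum_{x,y}\mu(x,y)\frac{4y}{\eta_y^2}\sin^2\frac{\eta_yt}{2},\\
\Delta(t)&=e^{-i\omega t/N}\sum_{x,y}\mu(x,y)f_t(x)f_t(y).
\end{aligned}\tag{6}
$$

The map has the same form as in Ref. [1]. The new difficulty is that $K$ and $\tilde K$ do not commute when the couplings differ.

## III. Analysis of the long time averaged state

In this section we study, at finite $N$, the quantity

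$$
\overline\Delta=\lim_{t_0\to\infty}\frac1{t_0}\int_0^{t_0}e^{i\omega t/N}\Delta(t)\,dt .\tag{7}
$$

For $\omega=0$ this is the ordinary time average. Otherwise it is the amplitude of an undamped precession at the frequency $\omega/N$. In either case the $l_1$ norm of coherence $C_{l_1}=2|\rho_{10}|$, which is the same in both frames, has time average at least $\overline\Delta\,C_{l_1}(0)$.

For $\eta_x>0$ we have $f_t(x)=\frac12\sum_\pm(1\pm\delta/\eta_x)e^{\mp i\eta_xt/2}$, and for $\eta_x=0$ we have $f_t=1$. Hence all Fourier coefficients of $\Delta(t)$ are nonnegative, and only terms with $x=y$ survive in Eq. (7). Define

$$
w(x)=\frac{2x}{\delta^2+4x}\quad(x>0),\qquad w(0)=0 .
$$

Then

$$
\overline\Delta=\sum_{x}w(x)\mu(x,x)+\mathbf 1_{\{\delta=0\}}\,\mu(0,0).\tag{8}
$$

### A. A selection rule

The commutator $[G^-,\sigma_i^+]=-2g_iS_i^z$ gives

$$
\tilde K\,(G^-\sigma_i^+)-(G^-\sigma_i^+)\,K=G^-G^+[G^-,\sigma_i^+]=-2g_i\tilde KS_i^z .\tag{9}
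$$

Multiply by $\tilde P_x$ on the left and $P_x$ on the right. The left side vanishes, so for $x>0$

$$
\tilde P_x\,S_i^z\,P_x=0\qquad\text{for every } i .\tag{10}
$$

This also holds for $x=0$. Indeed, $G^-P_0=0$ and $\tilde P_0G^-=0$ imply $\tilde P_0[G^-,\sigma_i^+]P_0=0$.

Summing Eq. (10) over $i$ gives $m\tilde P_xP_x=0$ on $\mathcal H_m$. A sector with $m\ne0$ therefore contributes nothing to Eq. (8), even when $K$ and $\tilde K$ happen to share eigenvalues there. This proves $\overline\Delta=p_0\overline\Delta_0$. In particular $\overline\Delta=0$ for odd $N$.

### B. Long lived coherence without resonance

We now take $N$ even and restrict all operators to $\mathcal H_0$. Write $\tau=\mathrm{Tr}/d_0$ and $\|X\|^2=\tau(X^\dagger X)$, and set

$$
B=\sum_xw(x)\,\tau(\tilde P_xP_x).
$$

Flipping all bath spins preserves $\mathcal H_0$ and exchanges $K$ with $\tilde K$, so the two have the same spectrum with the same multiplicities. We must show that their eigenvectors have large overlaps, although $d_0$ is exponentially large. For this we introduce

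$$
C^\pm=\sum_ig_i^{-1}\sigma_i^\pm,\qquad R=G^-C^+,\qquad L=C^-C^+ .
$$

The operator $C^+$ is known from the $p+ip$ pairing model, where it creates a pair of zero energy and relates the spectra of different sectors [12,13]. We use it to control the overlaps.

Since $[C^+,G^-]=2S^z$, on $\mathcal H_0$ we also have $R=C^+G^-$ and $R^\dagger=G^+C^-$. Dividing Eq. (9) by $g_i$ and summing over $i$ gives the first of the identities

$$
\tilde KR=RK,\qquad R^\dagger R=G^+C^-G^-C^+=KL .\tag{11}
$$

The second shows that $KL$ is Hermitian, so $[K,L]=0$.

To find the kernel of $R$, put $\Gamma=\prod_ig_i^{S_i^z}$ and $J^\pm=\sum_i\sigma_i^\pm$. Then $G^-=\Gamma^{-1}J^-\Gamma$ and $C^+=\Gamma^{-1}J^+\Gamma$. By angular momentum theory, $G^-$ maps $\mathcal H_0$ onto $\mathcal H_{-1}$, and $C^+$ is injective on $\mathcal H_{-1}$. Thus $\ker R=\ker K$, and this kernel has dimension $d_0-d_{-1}=2d_0/(N+2)$. By Eq. (8),

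$$
B\le\overline\Delta_0\le B+\frac2{N+2},\tag{12}
$$

with $\overline\Delta_0=B$ for $\delta\neq0$.

Consider the polar decomposition $R=V\sqrt{KL}$. By Eq. (11), $V$ maps each eigenspace of $K$ with $x>0$ isometrically into the corresponding eigenspace of $\tilde K$. The dimensions agree, so $\tilde P_x=VP_xV^\dagger$ and $\tau(\tilde P_xP_x)=\|P_xVP_x\|^2$. Let $\mathcal P(X)=\sum_xP_xXP_x$ be the orthogonal projection onto the operators commuting with $K$. Then

$$
B=\|\mathcal P(Y)\|^2,\qquad Y=V\sqrt{w(K)} .\tag{13}
$$

**Exact formula.** Shift all couplings according to $g_i^2\to g_i^2+s$, and let a prime denote $d/ds$ at $s=0$. Direct calculation gives

$$
K'=\tfrac12(R+R^\dagger),\qquad R-R^\dagger=\Big[\sum_ig_i^{-2}S_i^z,\,K\Big].
$$

Since $\mathcal P$ annihilates commutators with $K$,

$$
\mathcal P(R)=\tfrac12\mathcal P(R+R^\dagger)=\mathcal P(K').\tag{14}
$$

Differentiating $[K,L]=0$ and applying $\mathcal P$ gives $[\mathcal P(K'),L]=0$. So $K$, $L$ and $\mathcal P(K')$ have a common orthonormal eigenbasis, with eigenvalues $x_n$, $l_n$ and $x_n'$. By first order perturbation theory, the $x_n'$ are the velocities of the levels $x_n$ under the shift. Since $\ker R=\ker K$, we have $l_n>0$ when $x_n>0$, and $x_n'=0$ when $x_n=0$. Equation (13) becomes

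$$
B=\frac1{d_0}\sum_{n:\,x_n>0}\frac{2\,(x_n')^2}{l_n\,(\delta^2+4x_n)} .\tag{15}
$$

The surviving coherence is thus a weighted mean square level velocity. No assumption about degeneracies has been made.

**Lower bound.** The Cauchy–Schwarz inequality applied to Eq. (15) gives a bound of the Mazur type [7,9],

$$
\tau(R)^2=\Big(\frac1{d_0}\sum_nx_n'\Big)^2\le B\Big[\frac{\delta^2}{2}\tau(L)+2\tau(KL)\Big].\tag{16}
$$

On $\mathcal H_0$ we have $R=N/2+\sum_{i\ne j}(g_i/g_j)\sigma_i^-\sigma_j^+$. The operators $\sigma_i^-\sigma_j^+$ with $i\ne j$ are traceless and mutually orthogonal, with

$$
\|\sigma_i^-\sigma_j^+\|^2=\frac N{4(N-1)} .\tag{17}
$$

It follows that

$$
\tau(R)=\frac N2,\qquad \tau(L)=\frac{\kappa N^2}{2\epsilon^2},\qquad
\tau(KL)=\|R\|^2=\frac{N^2}4\Big(1+\frac{\kappa N-1}{N-1}\Big).
$$

We insert these values in Eq. (16) and use $(\kappa N-1)/(N-1)\le2\kappa-1$. The result is

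$$
\overline\Delta_0\ \ge\ B\ \ge\ \Big[\frac{\kappa\delta^2}{\epsilon^2}+2+2\,\frac{\kappa N-1}{N-1}\Big]^{-1}\ \ge\ \frac{\epsilon^2}{\kappa(\delta^2+4\epsilon^2)} ,\tag{18}
$$

which completes the proof of Eq. (1).

For $N=2$ the sum in Eq. (15) has one term, and $B$ equals the last expression in Eq. (18) for all couplings. For any even $N$, concavity of $w$ and $\tau(K)=\epsilon^2/2$ give $B\le\tau(w(K))\le\epsilon^2/(\delta^2+2\epsilon^2)$. Equation (18) therefore determines $B$ within a factor $2\kappa$ at every detuning.

### C. Thermal baths

For the Gibbs state at fixed $T>0$ and even $N$,

$$
p_0=\binom N{N/2}\Big(2\cosh\frac{\omega}{2NT}\Big)^{-N}\sim\sqrt{\frac2{\pi N}} .\tag{19}
$$

By Eq. (1), $\overline\Delta$ is of exact order $N^{-1/2}$ whenever $\kappa$ stays bounded, with $\epsilon$, $\omega_0$ and $\omega$ fixed.

For uniform couplings $g_i=g$, no resonance improves this order. Consider the time average of $e^{i(\omega/N+\Omega)t}\Delta(t)$ for any real $\Omega$. The laboratory frame of Ref. [1] is $\Omega=-\omega/N$. A bath state $|j,m\rangle$ has $x=g^2[j(j+1)-m(m+1)]$ and $y=g^2[j(j+1)-m(m-1)]$. It contributes only if $2\Omega=\pm\eta_x\pm\eta_y$ for some choice of signs. Squaring twice gives

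$$
4g^2(g^2+\Omega^2)\,m^2=\Omega^2\big[\delta^2-\Omega^2+4g^2j(j+1)\big].
$$

At most two states of each multiplet satisfy this equation. There are $\binom N{\lfloor N/2\rfloor}$ multiplets, and each state has Gibbs weight at most $2^{-N}e^{|\omega|/(2T)}$. The average is therefore $O(N^{-1/2})$, uniformly in $g$, $\delta$ and $\Omega$.

A Gibbs bath gives coherence of order one if its magnetization is energetically confined. Add to $H$ the term $\lambda M^2$ with fixed $\lambda>0$, which is a uniform antiferromagnetic Ising interaction among all $N+1$ spins. The bath Hamiltonian becomes $\omega S^z/N+\lambda(S^z)^2$. The new term multiplies the contribution of $\mathcal H_m$ to $\Delta(t)$ by $e^{-2i\lambda mt}$. All Fourier coefficients remain nonnegative, so $\overline\Delta\ge p_0\overline\Delta_0$.

Since $d_m\le d_0$, we have $p_0^{-1}\le\sum_{m\in\mathbb Z}e^{-(\lambda m^2+\omega m/N)/T}$. Bounding this sum by the maximum of the Gaussian plus its integral gives, for even $N$,

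$$
\overline\Delta\ \ge\ \frac{e^{-\omega^2/(4\lambda TN^2)}}{1+\sqrt{\pi T/\lambda}}\;\frac{\epsilon^2}{\kappa(\delta^2+4\epsilon^2)} .\tag{20}
$$

For bounded $\kappa$ this stays positive as $N\to\infty$ at every finite temperature.

### D. Memory of the initial populations

Time averaging multiplies the difference between two initial excited state populations by $1-\overline\alpha-\overline\beta$. From Eq. (6), $\overline\alpha+\overline\beta=\sum\mu(x,y)[w(x)+w(y)]$. Also $\sum\mu(x,y)(x+y)=\mathrm{Tr}[\rho_B(K+\tilde K)]=\epsilon^2$. Concavity of $w$ then yields

$$
1-\overline\alpha-\overline\beta\ \ge\ \frac{\delta^2}{\delta^2+2\epsilon^2}\tag{21}
$$

for all $N$, all couplings and every state (4). The ergodic limit $N,T\to\infty$ found in Ref. [1] for a single ladder thus does not carry over to the full Gibbs state when $\omega_0\ne0$. A similar failure of thermalization was observed numerically in a related uniform model [14].

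## IV. Thermodynamic limit and the criterion for lasting coherence

In this section $N\to\infty$ through even values, with $\epsilon$ and $\delta$ fixed. Suppose that $g_i\propto e^{u_i}$, where $u_1,u_2,\dots$ are independent samples from an arbitrary probability distribution $\nu$ on the real line. We prove that, almost surely,

$$
\begin{aligned}
\liminf_{N\to\infty}\overline\Delta_0&>0 &&\text{if }\int e^{2u}d\nu<\infty\ \text{ and }\int e^{-2u}d\nu<\infty,\\
\lim_{N\to\infty}\overline\Delta_0&=0 &&\text{otherwise.}
\end{aligned}\tag{22}
$$

The first line follows from Eq. (18) and the law of large numbers. We first sharpen it and then prove the second line.

### A. Couplings with finite spread

Assume that $\kappa$ converges to a finite limit, again called $\kappa$. Assume also that $\max_ig_i^{\pm2}/\sum_jg_j^{\pm2}\to0$ for both signs. These conditions hold almost surely in the first case of Eq. (22). Define

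$$
a=\frac{\sqrt2\,G^-}{\epsilon},\qquad b=\frac{\sqrt2\,C^-}{(\sum_ig_i^{-2})^{1/2}} .
$$

Then $\hat K=a^\dagger a$, $\hat L=bb^\dagger$ and $\hat R=ab^\dagger=V(\hat K\hat L)^{1/2}$ are rescaled versions of $K$, $L$ and $R$.

These collective operators become classical Gaussian variables, as is familiar for the Overhauser field [15]. To see this in $\mathcal H_0$, expand $\tau$ of any product of $a,b,a^\dagger,b^\dagger$ over sites. A term is nonzero only if every site carries equally many raising and lowering operators. Terms in which some site occurs four or more times sum to $o(1)$, because the coefficient vectors have fixed length and their largest entries tend to zero. Each remaining term is a product of one-site projectors on $k$ distinct sites, with normalized trace $2^{-k}+O(1/N)$.

This is Wick's rule. All moments of $a,b$ therefore converge to those of jointly circular complex Gaussian variables $\xi,\zeta$ with

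$$
\mathbb E|\xi|^2=\mathbb E|\zeta|^2=1,\qquad \mathbb E\,\xi\bar\zeta=\kappa^{-1/2}.
$$

A finite measure on $\mathbb R^2$ with an exponential moment is determined by its moments, and polynomials are dense in its $L^2$ space [16]. The joint spectral distribution of the commuting pair $(\hat K,\hat L)$ thus converges to that of $(|\xi|^2,|\zeta|^2)$. So do the averages of polynomially bounded functions that are continuous on the open quadrant.

Put

$$
\theta=\arg(\xi\bar\zeta),\qquad z=\frac{\delta^2}{2\epsilon^2},\qquad W=\frac{|\xi|^2}{2(|\xi|^2+z)} .
$$

We show that every limit point of $\overline\Delta_0$ lies between

$$
\Delta_-=\mathbb E\Big[W\,\mathbb E\big(\cos\theta\,\big|\,|\xi|,|\zeta|\big)^2\Big]
\qquad\text{and}\qquad
\Delta_+=\mathbb E\big[W\cos^2\theta\big].\tag{23}
$$

Fix $\gamma>0$. Polynomials are dense for the measure weighted by $|\xi\zeta|^2$, so there is a real polynomial $\phi(|\xi|^2,|\zeta|^2)$ with $\mathbb E(\sqrt W-|\xi\zeta|\phi)^2<\gamma^2$. Then $\|Y-\hat R\,\phi(\hat K,\hat L)\|<\gamma$ for large $N$. Since $\phi(\hat K,\hat L)$ commutes with $K$, Eqs. (13) and (14) give

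$$
\sqrt B\le\big\|\tfrac12(\hat R+\hat R^\dagger)\phi\big\|+\gamma .
$$

The norm converges to $(\mathbb E[|\xi\zeta|^2\phi^2\cos^2\theta])^{1/2}\le\sqrt{\Delta_+}+\gamma$.

In the other direction, every real polynomial $\psi(\hat K,\hat L)$ satisfies $|\tau(\psi Y)|\le\|\psi\|\sqrt B$. Replacing $Y$ by $\hat R\phi$ and passing to the limit gives

$$
\liminf\sqrt B\ \ge\ \frac{\mathbb E[\psi\sqrt W\cos\theta]}{(\mathbb E\psi^2)^{1/2}}-2\gamma .
$$

The supremum of the fraction over $\psi$ is $\sqrt{\Delta_-}$. Letting $\gamma\to0$ and using Eq. (12) proves both bounds.

To evaluate them, write $\sqrt\kappa\,\zeta=\xi+\sqrt{\kappa-1}\,\xi'$ with $\xi'$ an independent copy of $\xi$. The variable $q=|\xi|^2$ has density $e^{-q}$. With $r=q/(\kappa-1)$, integration in polar coordinates gives

$$
\mathbb E(\cos2\theta\,|\,q)=2e^{-r}\!\int_0^\infty\!\varrho\,e^{-\varrho^2}I_2(2\varrho\sqrt r)\,d\varrho=1-\frac{1-e^{-r}}r ,
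$$

where $I_2$ is a modified Bessel function. In terms of $\mathcal E(z)=\int_0^\infty e^{-q}(q+z)^{-1}dq$, this yields

$$
\Delta_+=\frac{1-z\mathcal E(z)}2-\frac{\kappa-1}4\Big[\mathcal E(z)-\mathcal E\Big(\frac{\kappa z}{\kappa-1}\Big)\Big].\tag{24}
$$

At $z=0$ it becomes $\Delta_+=\frac12-\frac{\kappa-1}4\ln\frac\kappa{\kappa-1}$.

The gap between the bounds is a weighted conditional variance, so $\Delta_+-\Delta_-\le\mathbb E[W(1-\cos\theta)^2]$. The elementary estimate $|e^{i\theta}-1|\le2|\xi'|/\sqrt r$ and $\mathbb E|\xi'|^4=2$ give

$$
\Delta_+-\Delta_-\le\int_0^\infty\frac{q\,e^{-q}}{2(q+z)}\min\Big\{4,\frac{8(\kappa-1)^2}{q^2}\Big\}dq .
$$

As $\kappa\to1$, every limit point of $\overline\Delta_0$ therefore equals

$$
\begin{cases}
\dfrac{1-z\mathcal E(z)}2-\dfrac{\kappa-1}4\,\mathcal E(z)+O\Big((\kappa-1)^2\ln\dfrac1{\kappa-1}\Big), & \delta\ne0,\\[3mm]
\dfrac12-\dfrac{\kappa-1}4\ln\dfrac1{\kappa-1}+O(\kappa-1), & \delta=0 .
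\end{cases}\tag{25}
$$

The leading loss of coherence caused by disorder is thus known exactly. It depends on the distribution of couplings only through $\kappa$.

### B. Loss of coherence for broad distributions

We now assume that at least one integral in Eq. (22) diverges. We use the conserved charges of Ref. [6], namely Eq. (16) there and its spin-inverted form. For distinct couplings, define

$$
A_i=\sum_{j\ne i}\frac{g_ig_j(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+)+2g_j^2S_i^zS_j^z}{g_i^2-g_j^2}.
$$

The cited result is that $A_i-S_i^z$ commutes with $\tilde K$ and $A_i+S_i^z$ commutes with $K$.

Let $h$ be a smooth bounded real function with bounded derivative. Set $h_i=h(u_i)$, $A=\sum_ih_iA_i$ and $Z=\sum_ih_iS_i^z$. The coefficients of $A$ are difference quotients of smooth functions. Hence $A$, and the relations $[A-Z,\tilde K]=[A+Z,K]=0$, extend by continuity to coinciding couplings. We also have

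$$
[Z,A]=\sum_{i\ne j}\frac{(h_i-h_j)^2}{2\sinh(u_i-u_j)}\,\sigma_i^+\sigma_j^- .\tag{26}
$$

The idea is that the lasting part of the coherence is invariant under the flow of these charges, while a suitable choice of $h$ makes that flow dephase almost completely.

**An upper bound for each $h$.** On $\mathcal H_0$ let $X=\sum_x\tilde P_xP_x$. By Eq. (8), $\overline\Delta_0\le\tau(X)=\|X\|^2$. The selection rule (10) gives

$$
(A-Z)X-X(A+Z)=-2\sum_x\tilde P_xZP_x=0 .
$$

The unitary $U(t)=e^{-it(A-Z)}e^{it(A+Z)}$ therefore satisfies $\tau(X^\dagger U(t))=\|X\|^2$ for every $t$. By the Cauchy–Schwarz inequality, $\|X\|$ is at most the norm of any time average of $U$.

Next, $\dot U=2iZ(t)U$ with $Z(t)=e^{-it(A-Z)}Ze^{it(A-Z)}$, and $\|Z(t)-Z\|\le t\|[Z,A]\|$. Integrating the derivative of $e^{-2itZ}U(t)$ gives $\|U(t)-e^{2itZ}\|\le t^2\|[Z,A]\|$. Averaging over $0\le t\le t_0$, we obtain

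$$
\overline\Delta_0^{\,1/2}\le\Big\|\frac{\sin t_0Z}{t_0Z}\Big\|+\frac{t_0^2}3\,\|[Z,A]\| .\tag{27}
$$

Let $v[h]$ be the variance of $h$ under $\nu$, assumed positive, and define

$$
\mathcal I[h]=\iint\frac{[h(u)-h(u')]^4}{\sinh^2(u-u')}\,d\nu(u)\,d\nu(u').
$$

The integrand is bounded and continuous, with value zero on the diagonal. The empirical distribution of the $u_i$ converges weakly to $\nu$ almost surely. Equations (17) and (26) then give $\|[Z,A]\|^2/N^2\to\mathcal I[h]/16$.

Under $\tau$, the operator $Z$ is the centred sum of $N/2$ values drawn without replacement from $h_1,\dots,h_N$. Such a sum is asymptotically normal when the values are bounded and their empirical variance has a positive limit [17]. Thus $2Z/\sqrt{Nv[h]}$ converges in distribution to a standard normal variable.

Take $t_0=2c/\sqrt{Nv[h]}$ with $c>0$. The normal density is at most $(2\pi)^{-1/2}$, so the square of the first term in Eq. (27) has limit at most $\sqrt{\pi/2}/c<2/c$. Consequently

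$$
\limsup_{N\to\infty}\overline\Delta_0^{\,1/2}\le\sqrt{\frac2c}+\frac{c^2}3\,\frac{\sqrt{\mathcal I[h]}}{v[h]} .\tag{28}
$$

**Choice of $h$.** It remains to make $\sqrt{\mathcal I[h]}/v[h]$ arbitrarily small. For $k=1,2,\dots$ put

$$
D(u)=\int\mathrm{sech}^2(u-u')\,d\nu(u'),\qquad h^{(k)}=\Big(D+\frac1k\Big)^{-1/2},\qquad F_k=\int (h^{(k)})^2d\nu .
$$

Since $|D'|\le2D$, the function $h=h^{(k)}$ is smooth and bounded and obeys $|h'|\le h$. With $d=|u-u'|$ it follows that

$$
|h(u)-h(u')|\le(1-e^{-d})\max\{h(u),h(u')\}.
$$

Because $(1-e^{-d})^2\le\tanh d$, the integrand of $\mathcal I[h]$ is at most $[h(u)^4+h(u')^4]\,\mathrm{sech}^2d$. Hence

$$
\mathcal I[h^{(k)}]\le2\int(h^{(k)})^4D\,d\nu\le2F_k .\tag{29}
$$

We claim that $F_k\to\infty$. Otherwise $\int d\nu/D<\infty$ by monotone convergence, and we can choose $u_*$ with $\int_{u>u_*}d\nu/D\le1/8$. For a positive integer $n$, let $\chi(u)=\min\{e^{2u},n\}$ and $\Phi=\int\chi\,d\nu$. The inequalities $\chi(u)\le e^{2d}\chi(u')$ and $\mathrm{sech}^2d\le4e^{-2d}$ imply $\chi D\le4\Phi$. Therefore

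$$
\Phi\le e^{2u_*}+\int_{u>u_*}\chi D\,\frac{d\nu}D\le e^{2u_*}+\frac\Phi2 .
$$

So $\Phi\le2e^{2u_*}$ for every $n$, which gives $\int e^{2u}d\nu<\infty$. The reflected argument gives $\int e^{-2u}d\nu<\infty$. This contradicts our assumption and proves the claim.

Finally, for every $u_*>0$,

$$
\int h^{(k)}d\nu\le\max_{|u|\le u_*}D(u)^{-1/2}+\sqrt{F_k\,\nu(|u|>u_*)} .
$$

Thus $(\int h^{(k)}d\nu)^2=o(F_k)$, and $v[h^{(k)}]/F_k\to1$. With Eq. (29) this gives $\sqrt{\mathcal I[h^{(k)}]}/v[h^{(k)}]\to0$. Letting $k\to\infty$ and then $c\to\infty$ in Eq. (28) proves the second line of Eq. (22).

As an example, take bounded couplings whose density behaves as $g^{\,p}$ near $g=0$. The coherence survives the thermodynamic limit for $p>1$ and is lost for $p\le1$. In particular, couplings uniform on $[g_{\min},g_{\max}]$ preserve it if and only if $g_{\min}>0$.

## V. Conclusion

We have shown that permanent coherence in the XX central spin model requires neither uniform couplings nor a resonance. At the bath frequency it comes entirely from the sector of zero bath magnetization, where it is given by the level velocities in Eq. (15) and bounded below by Eq. (18). For sampled couplings it survives the thermodynamic limit exactly when $g^2$ and $g^{-2}$ have finite mean.

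In place of the tuned $O(1/N)$ effect of Ref. [1], we obtain order $N^{-1/2}$ for a Gibbs bath. We obtain order one for a bath of zero magnetization, and for a Gibbs bath whose magnetization is confined. The effect requires an even number of bath spins with a common frequency.

Two questions remain open. We have not shown that $\overline\Delta_0$ converges for every finite $\kappa$, only that its limit points obey Eqs. (23) and (25). We have also proved the optimality of the order $N^{-1/2}$ among all resonances only for uniform couplings.
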